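\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\J}{\mathcal J}
\newcommand{\MB}[1]{\big[\!\big[#1\big]\!\big]}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ach}{\operatorname{arccosh}}

\begin{document}

\begin{center}
{\Large\bf The 3PM eikonal and the scattering of black holes\\ in general dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the classical eikonal and the deflection angle of two non-spinning bodies at the third post-Minkowskian order (3PM), for arbitrary masses, velocity and spacetime dimension $D$. The result is expressed through one Mellin--Barnes kernel and one two-term recursion. In $D=5$ and $D=6$ we give it in closed form, and for $D\to4$ it reproduces the known answer, radiation reaction included. In $D=5$ the ultra-relativistic limit is finite at fixed centre of mass energy. In every even dimension $D\geq6$ it diverges as $\log(s/m_1m_2)$, with a coefficient that we determine. The smoothness of this limit, which holds for all $D$ at 2PM, therefore fails at the next order. In $D=7$ we find an ultraviolet pole, whose tensor part matches the running of the corresponding black hole Love number.
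\end{abstract}

\section{Introduction}

The eikonal phase describes the gravitational scattering of two well separated bodies to all orders in their velocity. Keeping the spacetime dimension general shows which of its properties belong to gravity as such and which depend on the infrared behaviour of $D=4$. Koemans Collado, Di Vecchia and Russo~\cite{KDR} obtained the $D$-dimensional eikonal for arbitrary masses through 2PM order, and their result was confirmed in~\cite{CDDH}. They observed that it connects smoothly to massless scattering and asked what happens at 3PM, where the four-dimensional conservative result~\cite{Bern} has a logarithmic divergence that is absent from the massless one~\cite{ACV}.

In $D=4$ the question has been answered: radiation reaction cancels the logarithm~\cite{DHRV1,Damour1,DHRV2}. Four-dimensional calculations have since reached 5PM order~\cite{5PM}. For $D>4$, as far as we know, the two-body angle beyond the probe limit has remained at 2PM. The closest work is that of Brandhuber, Chen, Travaglini and Wen~\cite{BCTW}, who constructed the 3PM integrand in $D$ dimensions, reduced it to master integrals, and evaluated these in an expansion around $D=4$. Other results for $D>4$ concern the energy radiated at high velocity~\cite{GST}, post-Newtonian radiation reaction~\cite{BH} and the tidal response of a single black hole~\cite{KS,ILPZ}.

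In this paper we carry out the 3PM integration at finite $D-4$. We find the following.
\begin{itemize}
\item The eikonal for general $D$ is~\eqref{main}, with the function $\J$ given in section~\ref{sec:int}. Its closed forms in five and six dimensions are~\eqref{J5} and~\eqref{J6}. These are the two higher dimensions in which the 3PM term dominates over the tidal deformation of the black holes.
\item For $4\leq D<6$ the ultra-relativistic limit is finite and is given by~\eqref{Jinf}.
\item For even $D\geq6$ the full 3PM eikonal grows as $G_N^3s^2\log(s/m_1m_2)$, see~\eqref{Jlog}. In these dimensions no radiation-reaction term contributes to the angle at this order.
\end{itemize}

Section~\ref{sec:amp} derives a compact integrand from two cuts and presents its integral. Section~\ref{sec:eik} gives the eikonal and studies its limits, several of which provide independent checks. Section~\ref{sec:disc} contains some comments. The integrals are evaluated in appendix~\ref{app:int}, and appendix~\ref{app:love} contains the black hole calculation used in $D=7$.

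\section{Massive Scalar Scattering at Two Loops}\label{sec:amp}

The bodies are minimally coupled point masses $m_1,m_2$ with incoming velocities $V_1,V_2$. We use the mostly minus metric and the abbreviations
\begin{equation}
\begin{gathered}
\sigma=V_1\cdot V_2=\frac{s-m_1^2-m_2^2}{2m_1m_2},\qquad z=\sigma^2-1,\qquad \nu=\frac1{D-2},\qquad \beta=\sigma^2-\nu,\\
n=D-4,\qquad d=D-1,\qquad h=\frac{D-3}{2},\qquad \rho=\frac{1-\nu}{d}.
\end{gathered}
\end{equation}
The centre of mass momentum is $p=m_1m_2\sqrt{z/s}$ and the angular momentum is $p\mathbf b$.

We define the eikonal $\delta$ as the classical elastic matrix element of $-i\log S$. Through 3PM the deflection angle is then $\theta=-p^{-1}\partial\delta/\partial\mathbf b$~\cite{DPV,BCTW,KKKL}. The eikonal is a sum of connected tree graphs sourced by the two straight worldlines~\cite{MPS}, with retarded and advanced propagators weighted according to the Magnus series~\cite{KKKL}. At order $G_N^3$ the terms $m_1^3m_2$ and $m_1m_2^3$ are fixed by geodesic motion~\cite{Damour2}. We therefore need only the term $m_1^2m_2^2$.

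In that term body 1 supplies the momenta $q_1,-q_3$, orthogonal to $V_1$, and body 2 supplies $q_2,-q_4$, orthogonal to $V_2$. We write $k=q_1+q_2=q_3+q_4$. The momentum transfer $q_1-q_3$ is a transverse vector $\mathbf q$, and we set $\mathbf q^2=1$. Let $x=(x_\perp,x_L)$ and $y=(y_\perp,y_L)$ in $\mathbb R^d$ be the components of $q_1$ and $-q_2$ in the respective rest frames. The possible denominators are
\begin{equation}
\begin{gathered}
D_1=x^2,\quad D_3=(x-\mathbf q)^2,\quad D_2=y^2,\quad D_4=(y-\mathbf q)^2,\\
K=-k^2=(x_\perp-y_\perp)^2+x_L^2+y_L^2-2\sigma x_Ly_L,\\
u=k\cdot V_2=\sqrt z\,x_L,\qquad v=k\cdot V_1=\sqrt z\,y_L ,
\end{gathered}
\end{equation}
together with $K'$, the image of $K$ under the relabelling $y\to\mathbf q-y$. We use dimensional regularisation, with the notation
\begin{equation}
\langle f\rangle=\frac1{\Gamma(-n)}\int\frac{d^dx\,d^dy}{\pi^d}\,\frac{f}{K-i0}.
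\end{equation}

The Magnus weights differ from principal values by terms in which pairs of propagators are on shell. Terms with $K=0$ and $uv=0$ are supported at $k=0$ and vanish for $D>4$. Two propagators on the same worldline multiply a factor such as $(-u^2)^h$, so dimensional regularisation leaves no ambiguity there either. There remains the graph with one propagator on each worldline. Its two aligned orientations have weight $1/3$ and its two opposed ones have weight $1/6$~\cite{KKKL}, which gives
\begin{equation}\label{magnus}
\frac1{x_Ly_L}\to{\rm PV}\frac1{x_L}\,{\rm PV}\frac1{y_L}-\frac{\pi^2}3\,\delta(x_L)\delta(y_L).
\end{equation}
Higher poles follow by differentiation. The principal value for $K$ is obtained by taking the real part at the end.

\subsection{Three-Particle Cut}

The residue at $K=0$ is the product of two classical emission amplitudes. In any dimension the latter equal $4\pi G_Nm_1m_2\,\mathcal M^{\mu\nu}$, where~\cite{GR,Luna}
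\begin{equation}
\begin{gathered}
\mathcal M^{\mu\nu}=\frac{(2P+\sigma Q)^\mu(2P+\sigma Q)^\nu-\nu\,Q^\mu Q^\nu}{D_1D_2}-\beta\,\frac{P^\mu P^\nu}{u^2v^2},\\
P=vV_2-uV_1,\qquad Q=q_1-q_2+\frac{D_1}vV_1-\frac{D_2}uV_2 .
\end{gathered}
\end{equation}
This tensor is conserved, so the polarisation sum is $\mathcal M^{\mu\nu}\mathcal M'_{\mu\nu}-\nu\,{\rm tr}\mathcal M\,{\rm tr}\mathcal M'$, where the prime replaces $q_{1,2}$ by $q_{3,4}$. With $\Sigma=u^2+v^2$, the products we need are
\begin{equation}
\begin{gathered}
P^2=\Sigma-2\sigma uv,\qquad P\cdot Q=2uv+D_1\Big(\sigma-\frac uv\Big)+D_2\Big(\sigma-\frac vu\Big),\\
Q\cdot Q'=2\mathbf q^2-2\sum_iD_i+\frac{D_1D_3}{v^2}+\frac{D_2D_4}{u^2}-\sigma\frac{D_1D_4+D_2D_3}{uv},
\end{gathered}
\end{equation}
and $Q^2$ is the last expression at $\mathbf q=0$. Terms with no pole in either $D_1$ or $D_2$ are analytic in $\mathbf q$ and can be dropped, and likewise for $D_3,D_4$. Using the symmetries that exchange the two amplitudes or the two bodies, the integral to be calculated is
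\begin{multline}\label{integrand}
\J=\Big\langle\frac{c_0+KC/2}{D_1D_2D_3D_4}+\frac{4c_4+4c_{44}D_4}{D_1D_2D_3}
+\frac{2c_{14}+4c_{114}D_1+2\beta^3D_1D_4/(uv)^2}{D_2D_3}\\
+\frac{2c_{24}+4c_{224}D_2+2(1-\nu)\beta^2D_2D_4/u^4}{D_1D_3}\Big\rangle ,
\end{multline}
where
\begin{align}
c_0&=16(1-\nu)\Sigma^2-32\nu u^2v^2+16\sigma^2\Sigma-32\nu\sigma uv+4\beta^2,\nonumber\\
c_4&=-16\sigma\big[(1-\nu)v^3/u+(1-2\nu)uv\big]+16\nu\big[(1-\nu)v^2-\nu u^2\big]+8\beta(\nu-\sigma v/u),\nonumber\\
c_{44}&=4\beta\big[(1-\nu)v^2/u^2-2\nu\big],\nonumber\\
c_{14}&=-4\sigma\big[\beta^2+2(\sigma^2+\nu-2\nu^2)\Sigma\big]/(uv)+8(\sigma^2+\nu^2-2\nu^3),\\
c_{24}&=4\beta^2/u^2+16(1-\nu)\big[\sigma^2v^2/u^2-2\nu\sigma v/u\big]+8(\sigma^2+\nu^2-2\nu^3),\nonumber\\
c_{114}&=4\beta(\sigma^2-\nu^2)/v^2,\qquad c_{224}=4\beta(1-\nu)(\nu-\sigma v/u)/u^2 .\nonumber
\end{align}
The term $C$ has no pole in $K$ and is not determined by this cut.

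\subsection{Four-Graviton Cut}

In the absence of a pole in $K$ the $x$ and $y$ integrals factorise, and they are scaleless unless all four $D_i$ are present. Thus $C$ is fixed by the four-graviton amplitude at $D_i=0$, and no further cut is needed.

That amplitude is the square of the Yang--Mills numerator $t_8F^4$ divided by the three Mandelstam invariants~\cite{KLT}, which here obey $K+K'+1=0$. We describe each vector polarisation by its component in the scattering plane and its $D-3$ normal components. Let $g_{ij}$ be the Euclidean products of these $(D-2)$-vectors. Then
\begin{equation}
t_8F^4\propto KK'g_{13}g_{24}+K'g_{12}g_{34}+Kg_{14}g_{23}.
\end{equation}
This is immediate for normal components. The other non-zero components lie in four dimensions and follow from the MHV amplitudes. For the polarisations $V_1,V_2,V_1,V_2$ we have
\[
g_{13}=1-\frac{2v^2}{KK'},\quad g_{24}=1-\frac{2u^2}{KK'},\quad g_{12}=g_{34}=\sigma-\frac{2uv}{K'},\quad g_{14}=g_{23}=\sigma+\frac{2uv}K .
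\]
A point mass sources the traceless part of the square of such a unit vector, so we subtract $\nu$ times the identity on each leg. In the single-trace terms the subtractions do not depend on the ordering, and they cancel because $K+K'+1=0$. The amplitude becomes
\begin{multline}
-\frac4{KK'}\Big\{(KK'-2\Sigma-\sigma^2)^2+\nu^2(1-KK')^2-\nu\big[(KK'-2u^2)^2+(KK'-2v^2)^2\\
+2(\sigma K'-2uv)^2+2(\sigma K+2uv)^2\big]\Big\}=\frac{c_0(u,v)}K+\frac{c_0(u,-v)}{K'}+C,
\end{multline}
\begin{equation}
C=16(1-\nu)\Sigma+8\big[(1-2\nu)\sigma^2+\nu^2\big]-4(1-\nu)^2KK'.
\end{equation}
The residue reproduces the whole polynomial $c_0$, which fixes the normalisation and checks the two cuts against each other. The two pole terms have equal integrals, and this accounts for the factor $1/2$ in~\eqref{integrand}.

\subsection{Result of the Integration}\label{sec:int}

We denote by $H_{ab},I_{ab},N_{ab},M_{ab}$ the brackets of $u^av^b$ divided by $D_1D_2D_3D_4$, $D_1D_2D_3$, $D_2D_3$, $D_1D_3$ respectively. The integral $T_{ab}$ is $H_{ab}$ with the propagator $K$ cancelled. Superscripts list additional factors $D_i$ in the numerator, and the subscript $00$ is omitted. The two elementary integrals are
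\begin{equation}\label{MT}
M=\frac{\Gamma(-h)\Gamma(h+\frac12)\Gamma^2(2h)}{\sqrt\pi\,\Gamma(4h)}(-z)^h,\qquad T=\frac{\Gamma^4(h)\Gamma^2(1-h)}{\Gamma^2(2h)\Gamma(-n)},
\end{equation}
where $-z$ stands for $-z-i0$. The others are built from
\begin{equation}\label{kernel}
\MB f=\int\frac{dj}{2\pi i}\,f(j)\,\frac{\Gamma(-j)\Gamma(h-j)\Gamma^2(h+j)\Gamma(j+\frac12)}{\sqrt\pi\,\Gamma(3h+j)}(-z)^j .
\end{equation}
Unless stated otherwise, only the poles of $\Gamma(-j)\Gamma(h-j)$ lie to the right of the contour. We need
\begin{equation}\label{basis}
\begin{gathered}
N=\MB1,\qquad R=\frac{\sigma^2}{n+1}\MB{j+h},\qquad B=\frac1{n+1}\MB{\tfrac{j+h}{j+1-h}},\qquad I=N-2(n+1)B,\\
\Lambda=-2\int_1^\sigma d\sigma\Big[nI+\frac{2(n+1)(2n+1)}{nz}M\Big].
\end{gathered}
\end{equation}
Each of $N,R,B$ is a sum of two hypergeometric series. For instance,
\begin{equation}
N=\frac{\Gamma^3(h)}{\Gamma(3h)}\,{}_3F_2\big(h,h,\tfrac12;1-h,3h;-z\big)+M\,{}_3F_2\big(2h,2h,h+\tfrac12;1+h,4h;-z\big).
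\end{equation}
The powers $z^j$ with $j=0,1,\dots$ form the potential region, and those with $j=h,h+1,\dots$ the radiation region. Finally we expand $S\equiv n(I-2N)-T/2=\sum_jS_jz^j$ over both sets of powers, and define $W=\sum_jW_jz^j$ by
\begin{equation}\label{rec}
(2j+n)\big[(2j+1-n)W_j-S_j\big]=-(2j-1)\big[(2j-1)W_{j-1}-S_{j-1}\big].
\end{equation}
The right-hand side is zero for $j=0$ and $j=h$. The differential equations~\eqref{ode} continue $W$ to all $z>0$, and
\begin{equation}\label{HW}
H=4I+2N-2T-4W,\qquad nH_{11}=\sigma\big[S-(2z\partial_z+1-n)W\big].
\end{equation}

In these terms $\J=\J_H+\J_I+\J_N+\J_M+\J_T$, with
\begin{align}
\J_H&=32(1-\nu)H_{40}+32(1-2\nu)H_{22}+32\sigma^2H_{20}-32\nu\sigma H_{11}+4\beta^2H,\nonumber\\
\J_I&=-64(1-\nu)\sigma I_{-1,3}-64(1-2\nu)\sigma I_{11}+64\nu(1-\nu)I_{02}-64\nu^2I_{20}\nonumber\\
&\quad+32\beta\big(\nu I-\nu I^4-\sigma I_{-1,1}\big)+16\beta(1-\nu)I^4_{-2,2},\nonumber\\
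\J_N&=-8\beta^2\sigma\Lambda/z-32(\sigma^2+\nu-2\nu^2)R+16(\sigma^2+\nu^2-2\nu^3)N\label{J}\\
&\quad-32\beta(\sigma^2-\nu^2)A/z+2\beta^3N^{14}_{-2,-2},\nonumber\\
\J_M&=M\Big[8\beta^2(1-\nu+\rho)+16(\sigma^2-\nu^2)-32(1-\nu)\rho\sigma^2-\frac{16(2n+1)(2-\rho)\beta^2}{nz}\Big],\nonumber\\
\J_T&=T\big[\tfrac12(1-\nu)^2(7+\nu+\nu^2z)+4(1-3\nu+\nu^2)z\big].\nonumber
\end{align}
The reductions derived in appendix~\ref{app:int} complete the formula:
\begin{align}
A&\equiv-\tfrac z2N^1_{0,-2}=(2n+1)M-(n+1)R-nN-n^2zB,\nonumber\\
I_{20}&=R+\tfrac12(nzB-N-M),\qquad I_{02}=n\nu I_{20}+\tfrac12zM,\qquad I^4=M+N-2B,\nonumber\\
\sigma I_{11}&=\tfrac12\sigma^2(N+M)-R,\qquad \sigma I_{-1,1}=-R-2n\sigma^2B,\nonumber\\
\sigma I_{-1,3}&=\frac\nu{2d}\Big\{\big[(3n-2)z-2n(n-1)\big]R\nonumber\\
&\qquad\quad+\sigma^2\big[n(n-1)(N+M)+2n^2zB+(n+2)(n+4)zM\big]\Big\},\nonumber\\
I^4_{-2,2}&=\Big(\sigma^2+\frac zd\Big)M+\frac\nu d\Big\{n(2n+1)M-(n^2+n+6)R-3nN\nonumber\\
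&\qquad\quad-n\big[(n^2+2n+4)z+2n+2\big]B\Big\},\label{redI}\\
\tfrac{z^2}2N^{14}_{-2,-2}&=\big(1-\tfrac n3\big)\sigma\Lambda-\tfrac43\big[(n+1)R+n\sigma^2N\big]+2nzN\nonumber\\
&\quad-4n(A+zB)+\tfrac{4(2n+1)}nM,\label{redN}\\
(n+1)H_{20}&=n\big[\tfrac z4(6I-H-2T)-\sigma H_{11}\big],\nonumber\\
(n+1)H_{22}&=\tfrac{n+2}4(H_{20}-\sigma H_{11})-3(n+1)I_{20}+z\big[\tfrac{3n+4}4(N+nB)+\tfrac{n+1}2M-\tfrac18T\big],\nonumber\\
(n+3)H_{40}&=n(n+1)\nu H_{22}+z\big[2I_{02}-\tfrac12H_{20}+\tfrac n4zM\big].\label{redH}
\end{align}

\section{The 3PM Eikonal and Deflection Angle}\label{sec:eik}

The exchange of a graviton between two sources contributes $4\pi G_N/K$ times their polarisation sum. The momentum space result is therefore $(4\pi G_N)^3m_1^2m_2^2(4\pi)^{-d}\,\Gamma(-n)(\mathbf q^2)^n\J$. Transforming it with the measure $d^{D-2}\mathbf q/[(2\pi)^{D-2}\sqrt z]$ and adding the probe terms gives our main result,
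\begin{equation}\label{main}
\boxed{\;\delta^{(3)}=\frac{G_N^3m_1m_2\,\Gamma(1+\frac{3n}2)}{\sqrt z\,(\pi\mathbf b^2)^{1+3n/2}}\Big[(m_1^2+m_2^2)\J_0+m_1m_2\re\J\Big],\qquad\theta^{(3)}=\frac{3D-10}{p\,\mathbf b}\,\delta^{(3)}.\;}
\end{equation}
The function $\J_0$ is the third-order geodesic angle of appendix~B of~\cite{KDR} in this normalisation:
\begin{equation}
\J_0=\frac{4\nu^3(n+1)^2\,\Gamma^3(h)}{3z^2\,\Gamma(3h)}\Big\{(3n+4)\big[(3n+8)(n+2)\sigma^6-15(n+2)\sigma^4+15\sigma^2\big]-5\Big\}.
\end{equation}
Real emission does not alter $\theta^{(3)}$. It contributes to the impulse through the three-particle cut weighted by $(q_1+q_3)/2$. The component of this vector along $\mathbf q$ is proportional to $D_1-D_3$ and integrates to zero.

\subsection{Closed Forms in $D=4$, $5$ and $6$}

The real part of the radiation region carries a factor $\cos\pi h$. For $D\to4$ its zero is compensated by an infrared pole, while for even $D\geq6$ it removes the radiation region altogether. For odd $D$ the two regions mix and produce $\log z$. The values of the integrals in each case are listed in appendix~\ref{app:values}.

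For $D\to4$ we find
\begin{multline}
\frac{\re\J}\pi=\frac{2\sigma(36\sigma^6-114\sigma^4+132\sigma^2-55)}{3z^2}-4(4\sigma^4-12\sigma^2-3)\frac{\ach\sigma}{\sqrt z}\\
+2(2\sigma^2-1)^2\Big[\frac{8-5\sigma^2}{3z^{3/2}}+\frac{\sigma(2\sigma^2-3)}{z^2}\ach\sigma\Big].
\end{multline}
The first line is the conservative result of~\cite{Bern}, in the form given in equation~(14) of~\cite{Cheung}. The second is the radiation-reaction term of~\cite{Damour1,DHRV2}.

In $D=5$ the poles of $M$ and $T$ cancel for every $\sigma$. This is required, since there is no counterterm of the right dimension, and it tests $C$ and the reductions~\eqref{redH}. The finite part is
\begin{align}\label{J5}
\re\J={}&\frac{64\sigma(3\sigma^2-1)^2(4-3\sigma^2)}{81z^2}\Big[2\,{\rm Li}_2\Big(\frac{1-\sigma}2\Big)+\log\frac{\sigma-1}2\log\frac{\sigma+1}2\Big]\nonumber\\
&+\Big(\frac{3968}{27z^2}-\frac{704}{81z}-\frac{224}3-\frac{128z}9\Big)\sigma\log\frac{\sigma+1}{\sigma-1}\nonumber\\
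&+\Big(\frac{3968}{27z^2}+\frac{64}z-\frac{2632}{27}-\frac{3172z}{81}\Big)\log\frac z4\nonumber\\
&+\frac{256}{81z^2}-\frac{3200}{81z}+\frac{652}9+\frac{20018z}{243}.
\end{align}
In $D=6$ we obtain
\begin{multline}\label{J6}
\frac{\re\J}{2\pi}=\Big(8z^2+\frac{116z}3+\frac{105}2+\frac{107}{2z}+\frac{7499}{48z^2}+\frac{1055}{8z^3}\Big)\frac{\ach\sigma}{\sqrt z}\\
-\sigma\Big(\frac{482z}{45}+\frac{1609}{45}+\frac{1589}{90z}+\frac{1087}{16z^2}+\frac{1055}{8z^3}\Big).
\end{multline}

\subsection{The Small Velocity Limit}

The two most singular terms as $z\to0$ are predicted by the lower orders. If the local momentum squared is $p^2(1+\sum_lf_l\,r^{-2hl})$, the standard formula for the angle~\cite{BCD} makes $\theta^{(k)}$ proportional to the coefficient of $\xi^k$ in $(1+\sum_lf_l\xi^l)^{kh}$. The coefficient $f_3$ first affects $\J$ at order $z^0$. The 1PM and 2PM angles~\cite{KDR} are $\sqrt s/(m_1+m_2)$ times those of a probe in the field of the total mass, which fixes $f_1$ and $f_2$. It follows that
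\begin{equation}
\J=\Big(2-\frac z{3n-1}\Big)\J_0+O(z^0).
\end{equation}
This gives $\frac{256}{81z^2}+\frac{2624}{81z}$ in $D=5$ and $2\pi\big(\frac3{8z^2}+\frac{177}{80z}\big)$ in $D=6$, in agreement with~\eqref{J5} and~\eqref{J6}.

The radiation region must start with quadrupole emission. Let $e_L$ be the longitudinal unit vector. The Newtonian stress tensor is $(1-\nu)w^iw^j/D_1^2$, with $w=2x+D_1e_L/x_L$. Squaring its traceless part and averaging over the direction of emission gives
\begin{equation}
\J_{\rm rad}\simeq M(1-\nu)^2\frac{(d-2)(d+1)}{(d-1)(d+2)}\,8(n+1)\Big[\frac{(2n+1)(n+2)}n+\frac4d\Big].
\end{equation}
In $D=5$ this predicts the term $-\frac{800}{243}z\log z$. In~\eqref{J5} the coefficient of $\log z$ indeed vanishes at orders $z^{-2}$, $z^{-1}$ and $z^0$, and takes this value at order $z$. The logarithm reflects the non-locality of the self-force in odd dimensions~\cite{BH}.

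\subsection{The Ultra-Relativistic Limit}

For large $z$ we move the contours to the left, at first for generic $n$. It is convenient to replace $B$ by
\begin{equation}\label{Bbar}
\bar B=B-\frac{2n+1}{n^2z}M,
\end{equation}
which is the same integral with the pole $j=h-1$ on the right. Four families of powers appear.

\emph{(i)} The poles at $j=-h,-h-1,\dots$ contribute $O(\sigma^{3-n}\log\sigma)$ to $\J$.

\emph{(ii)} Integer powers are generated by $T$. Read in descending order, \eqref{rec} gives $W=-T/2+O(1/z)$. Then $H=O(1/z)$ and $H_{20}=O(1)$, so the contribution to $\J$ is $O(\sigma^2)$.

\emph{(iii)} The pole at $j=-\frac12$ contributes at order $\sigma^3$. Since $(-z)^{-1/2}$ is imaginary, a real part can only come from $H$, $H_{11}$ and $\Lambda$, which contain logarithms. Define
\begin{equation}
T_\perp=\frac{\Gamma^4(\frac n2)\Gamma^2(1-\frac n2)}{\Gamma^2(n)\Gamma(-n)},\qquad N_\infty=\frac{\Gamma^3(\frac n2)}{3\Gamma(\frac{3n}2)} .
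\end{equation}
Equation~\eqref{Hlog} gives $\re H\simeq\pi T_\perp/2\sigma$, and~\eqref{HW} gives $\re H_{11}\simeq-\frac\sigma4\re H$. These cancel in $H_{20}$, so only the term $4\beta^2H$ survives in $\J_H$. Next, $\partial_\sigma\Lambda\simeq-6nN_\infty(-z)^{-1/2}$. The function $\Lambda(\sigma)-\Lambda(0)$ is odd and is imaginary on the imaginary axis. Continuing its logarithm to real $\sigma$ gives the real constant $-3\pi nN_\infty$. The last term of~\eqref{magnus} gives $\Lambda(0)=\pi nN_\infty$. The coefficient of $\Lambda$ in $\J$ tends to $-\frac43(n+3)\sigma^3$, so this family contributes $\sigma^3\J_\infty$ to $\re\J$, where
\begin{equation}\label{Jinf}
\J_\infty=2\pi T_\perp+\frac{8\pi}3\,n(n+3)N_\infty .
\end{equation}

\emph{(iv)} The remaining terms are proportional to $M$. At fixed $\bar B$, the coefficients of $M$ and of $\sigma H_{11}$ in $\J$ are $-32(2+\frac1n)(2-\rho)z+O(1)$ and $-\frac{16n}{n+1}(2-\rho)z+O(1)$. In this family \eqref{rec} gives $H=O(M/z^2)$ and $\sigma H_{11}\simeq-2(n+1)(2n+1)M/n^2$. The terms of order $zM$ therefore cancel, leaving $O(\sigma^{n+1})$.

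For $0<n<2$ the third family dominates and $\re\J\simeq\sigma^3\J_\infty$. As $n\to0$ the poles in~\eqref{Jinf} cancel and $\J_\infty\to32\pi/3$, which is the massless result of~\cite{ACV}. For $n=1$ we have $\J_\infty=64\pi^2/9$, as also follows directly from~\eqref{J5}. Hence
\begin{equation}
\delta^{(3)}\to\frac{4G_N^3s^2}{3\,\mathbf b^5}\qquad(D=5,\ s\gg m_i^2).
\end{equation}

Now let $n$ approach a positive even integer $n_0$, where $\J$ is regular. The real part of the fourth family carries the vanishing factor $\cos\pi h$, so only terms with singular coefficients survive. The descending recursion divides by $(2j-1)^2$. Singular coefficients thus first occur in the term of $W$ that tends to $z^{-1/2}$, which contributes $\sigma^{3+n-n_0}$ to $\J$. Regularity requires the pole of its real part to cancel that of $\J_\infty$. The residue of $T_\perp$ is $-4n_0\Gamma^2(\frac{n_0}2)/\Gamma(n_0)$, and the mismatch of the two powers leaves
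\begin{equation}\label{Jlog}
\re\J=\frac{8\pi n\,\Gamma^2(\frac n2)}{\Gamma(n)}\,\sigma^3\log\sigma+O(\sigma^3),\qquad D=6,8,10,\dots
\end{equation}
For $D=6$ this agrees with~\eqref{J6}, and gives
\begin{equation}
\delta^{(3)}\simeq\frac{24\,G_N^3s^2}{\pi^3\,\mathbf b^8}\log\frac s{m_1m_2}.
\end{equation}

\subsection{The Ultraviolet Pole in $D=7$}

For a black hole of radius $R_s$, the leading tidal term in the eikonal is of order $(R_s/\mathbf b)^{7-D}$ relative to the $m_1^2m_2^2$ term of~\eqref{main}. In $D=7$ the two can mix. There $N,R,\bar B,\Lambda$ are finite, and the residues of $M,T,H,H_{11}$ at $n=3$ are $-\frac{3z^2}{560},\frac23,-2,\frac{\sigma z}{30}$. The residue of $H$ comes from its two divergent triangle subgraphs, and that of $H_{11}$ follows from~\eqref{HW}. The terms of order $z^3$ cancel and
\begin{equation}\label{pole7}
\J=-\frac1{D-7}\Big[\frac{448}{125}+\frac{5544}{625}z+\frac{72644}{13125}z^2\Big]+\text{finite}.
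\end{equation}
This pole is absorbed by the three static quadrupolar Love numbers, which are known to run in $D=7$~\cite{KS,ILPZ}. In appendix~\ref{app:love} we extract the tensor one and show that it agrees with black hole perturbation theory in sign and magnitude.

\section{Discussion}\label{sec:disc}

We have extended the $D$-dimensional two-body eikonal from 2PM to 3PM order. A single analytic function of $D$ describes three different effects of on-shell gravitons on the angle: radiation reaction in $D=4$, a logarithm of the velocity in $D=5$, and no contribution in even $D\geq6$.

The smooth ultra-relativistic limit found in~\cite{KDR} survives at 3PM for $4\leq D<6$, but not in even $D\geq6$. The obstruction is the fourth family of terms, which scales as $\sigma^{D-6}$ relative to $G_N^3s^2$. The same threshold appears in the radiated energy, which acquires a logarithm of the Lorentz factor in six dimensions~\cite{GST}. Our statement concerns the coefficient of $G_N^3$ at fixed masses. We have not calculated the strictly massless amplitude for $D>4$, and we do not know whether higher orders resum the logarithm in~\eqref{Jlog}. Six dimensions provide the lowest-order setting in which to study that question.

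\appendix

\section{Evaluation of the Two-Loop Integrals}\label{app:int}

We use integration by parts with vector fields that do not raise the powers of the propagators~\cite{GKK}, one of which is a dual conformal generator as in~\cite{BEIZ}. We also use differential equations in $\sigma$, as in~\cite{PRZ}. Below $\tilde x=(x_\perp,\sigma x_L)$, so that $K=(y-\tilde x)^2-u^2$.

\subsection{Integrals with at Most Four Graviton Propagators}

The integral $T$ is a product of two bubbles. Inside it we can replace $u^2,v^2\to-\nu z/4$ and $KK'\to(1-\nu-\nu^2z)/4$, which gives $\J_T$. In $M_{ab}$ the $y$ integral is the tadpole $\Gamma(-h)(-u^2)^h$. A factor $x_L^{2j}$ then gives $(\frac12)_j$ times a bubble in $d+2j$ dimensions. This yields~\eqref{MT} and the replacements that give $\J_M$:
\begin{gather*}
\frac vu\to\sigma,\qquad\frac{v^2}{u^2}\to\sigma^2+\frac zd,\qquad\frac{D_2}{u^2}\to2,\qquad\frac{vD_2}{u^3}\to2\sigma\frac{d+1}d,\\
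\frac{D_2D_4}{u^4}\to4+\frac4d-\frac2{du^2},\qquad\frac1{u^2}\to-\frac{4(2n+1)}{nz}.
\end{gather*}

When $D_2$ is present, combining it with $K$ by a Feynman parameter $\xi$ gives powers of $\xi(1-\xi)D_1-\xi^2u^2$. We split these with a Mellin--Barnes integral, after which the $\xi$ and $x$ integrals are products of gamma functions. For $b\geq0$ and $c=(a+b)/2$,
\begin{equation}\label{F}
\Big\langle\frac{u^av^b}{D_1^mD_2D_3}\Big\rangle=\frac{(-1)^{c-m}z^c}{(2h)_b}\sum_l\binom b{2l}\big(\tfrac12\big)_l\,\sigma^{b-2l}z^l\;\MB{\frac{(j+h)_b(j+h)_c(j+\frac12)_c}{(j+1)_l(j+1-h)_m(j+3h)_{2c-m}}},
\end{equation}
with the poles of $1/(j+1)_l$ on the right. In particular $\sigma N_{-1,1}=R$. Exchanging the bodies gives $N_{ab}=N_{ba}$ and $N^1_{ab}=N^4_{ba}$.

To remove $D_4$ from numerators we use the conformal Killing vector $D_3x-D_1(x-\mathbf q)$, acting simultaneously with its counterpart on $y$. For $f=u^av^b\prod_iD_i^{-l_i}$ it gives
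\begin{multline}\label{conf}
\big\langle f\big[(d+a-1-l_1-l_3)(D_3-D_1)+(d+b-1-l_2-l_4)(D_4-D_2)\\-(l_1+l_2-l_3-l_4)\big]\big\rangle=0 .
\end{multline}
For example, $(n+b+1)(I^4-M)_{ab}=I_{ab}+(n+a)N_{ab}$ and $(n+a+1)N^1_{ab}=(n+b+1)N^4_{ab}$.

Shifting $j$ by one in~\eqref{kernel} gives
\begin{equation}\label{shift}
\MB{j(j-h)(j+3h-1)g(j-1)+z(j+h)^2(j+\tfrac12)g(j)}=0 .
\end{equation}
The choice $g=1$ removes cubic weights. The choices $g=1/(j+1)$, $1/(j+1-h)$ and $1/(j+3h)$, with the first two poles on the right, give
\begin{equation}\label{rules}
\begin{gathered}
(n-1)z\MB{\tfrac{j+h}{j+1}}=2(n+1)A,\qquad\MB{\sigma^2(j+h)^2+\tfrac z2(j+h)}=(n+1)\big(R+nN+\tfrac12A\big),\\
(3n+2)z\MB{\tfrac{j+h}{j+3h}}=(3n+1)(R-N)-A .
\end{gathered}
\end{equation}
Equations~\eqref{redI} follow by taking partial fractions in~\eqref{F} and applying~\eqref{conf}--\eqref{rules}.

It remains to treat poles in both $u$ and $v$. Contract each of the three-forms $e_L\wedge\tilde x\wedge y$ and $e_L\wedge\mathbf q\wedge y$ with $\tilde x$ and $y$. The resulting vector fields in $y$ preserve $D_2$ and $K$. Acting on $1/v$, they show that
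\begin{align}
&\frac{z(D_1-D_2)^2+4u^2D_2}{4v^2}+(n-1)\sigma\frac{u(D_1+D_2)}{2v}-n(D_1+u^2),\label{r}\\
&\frac z{v^2}\big[\tfrac12(D_1+D_2)\,\mathbf q\cdot y-D_2\,\mathbf q\cdot x\big]+n\Big[\sigma\frac uv\,\mathbf q\cdot y-\mathbf q\cdot x\Big]\label{s}
\end{align}
have vanishing brackets when multiplied by $f(x)/D_2$. With $f=1/(u^2D_3)$ and~\eqref{conf} we obtain
\begin{equation}\label{N14}
\tfrac z2N^{14}_{-2,-2}=\sigma(N-nN^1)_{-1,-1}+2nN+(2n-1)N^1_{-2,0}-N_{-2,0}.
\end{equation}
Since $\partial_\sigma K=-2x_Ly_L$, a derivative removes both simple poles. The steps that led to~\eqref{F} then give
\begin{equation}
\partial_\sigma(zN_{-1,-1})=2n\big[2(n+1)\bar B-N\big],\qquad\partial_\sigma(zN^1_{-1,-1})=-2nN .
\end{equation}
At $\sigma=1$ the three propagators of $N$ are interchangeable, and~\eqref{magnus} vanishes when symmetrised over them. Hence $zN_{-1,-1}=\Lambda$. Equation~\eqref{shift} also implies $\partial_\sigma\big(\sigma\MB{j+h+n}\big)=-n^2[N+(n+1)\bar B]$, so
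\begin{equation}
zN^1_{-1,-1}=\frac\Lambda3+\frac{4\sigma}{3n}\MB{j+h+n}.
\end{equation}
The constant is fixed at $\sigma=0$. There only the last term of~\eqref{magnus} contributes, and in it $D_1\to1/3$ by symmetry. Substituting into~\eqref{N14} gives~\eqref{redN}.

\subsection{Integrals with Five Graviton Propagators}

Let $\hat x,\hat y$ be the parts of $x,y$ orthogonal to $\mathbf q$. We write $X_{ab},Y_{ab},W_{ab},\Xi_{ab}$ for $H_{ab}$ with the additional numerators $\hat x^2$, $\hat y^2$, $\tilde x\cdot\hat y$ and $\hat x^2\hat y^2-(\tilde x\cdot\hat y)^2$. Expressing these through the denominators and using~\eqref{conf} gives
\begin{equation}
\begin{aligned}
Y_{ab}=X_{ba}&=-\frac{H_{ab}}4+\frac{(2n+2b+1)I_{ab}-(n+a)N_{ab}}{2(n+b+1)},\\
W_{ab}&=-\tfrac14H_{ab}+\tfrac12(I_{ab}+I_{ba}+N_{ab}-T_{ab}),\\
\Xi_{ab}&=\tfrac12(N-N^1-N^4)_{ab}-\tfrac14(M_{ab}+M_{ba})-\tfrac18T_{ab}+\tfrac\sigma{2z}T_{a+1,b+1}.
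\end{aligned}
\end{equation}
The function $W$ of the main text is $W_{00}$. The vector field used for~\eqref{r}, now built from vectors projected orthogonally to $\mathbf q$, preserves $D_4$ as well. It gives
\begin{equation}\label{Rid}
b\,(z\Xi_{a,b-1}-Y_{a+2,b-1})-(b+n)(X_{a,b+1}+H_{a+2,b+1})+(2b+n)\sigma W_{a+1,b}=0,
\end{equation}
and a mirror identity with the bodies exchanged. From these we obtain
\begin{equation}\label{chain}
\begin{gathered}
(n+1)H_{22}=z\Xi_{00}-(n+2)(Y_{20}-\sigma W_{11}),\\
(a+n+1)H_{a+2,0}=-z\Xi_{a,-2}+(a+n)(\sigma W_{a+1,-1}-X_{a0}),\\
Y_{1,-1}=\sigma W-H_{11},\qquad(n+2)Y_{3,-1}=2z\Xi_{1,-1}+nX_{11}+2\sigma W_{20}.
\end{gathered}
\end{equation}
The first line is~\eqref{Rid} at $(0,1)$. The second combines $(a,-1)$ with the mirror of $(-2,a+1)$. The third uses the mirrors of $(-1,0)$ and $(-1,2)$, together with $(1,0)$. In addition, \eqref{s} with $f=u^a/(D_1D_3)$ eliminates $I_{a+1,-1}$ and gives
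\begin{equation}
\sigma(W-Y)_{a+1,-1}=\tfrac\sigma2(I+N)_{-1,a+1}-\tfrac12(I+N)_{a0}-\tfrac z{4n}(M-N+N^4)_{a,-2}.
\end{equation}
Insert this into~\eqref{chain} for $a=0,2$. The tadpoles with poles in $v$ drop out by the identity $M_{a+2,-2}+n\sigma M_{a+1,-1}=(n+1)M_{a0}$. The products of bubbles are $zT_{0,-2}=4nT$ and $T_{2,-2}=-n\nu T$. All other terms are covered by~\eqref{F}, and~\eqref{rules} reduces them to~\eqref{redH}.

For the differential equations we use the vector field $\hat y^2e_L-y_L\hat y$, multiplied by $x_L$ or by $y_L$. It preserves all the $D_i$, and its action on $1/K$ can be written as a derivative with respect to $\sigma$, denoted by a prime:
\begin{equation}
\begin{gathered}
nH_{11}+\sigma zH_{11}'=z(\sigma W+zW'),\\
zH_{11}'=(n+1)H_{20}+z\big[\sigma(W-Y)_{00}+(W-Y)_{1,-1}\big]' .
\end{gathered}
\end{equation}
The last bracket equals $\frac\sigma n\MB{j+h+n}-\frac\sigma2T+\frac z4M_{-1,-1}$, and its derivative is $\frac n2(I-3N)-\frac12T$. Therefore
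\begin{equation}\label{ode}
zW'=(n-1)\sigma W-nH_{11}+\sigma S,\qquad zH_{11}'=-n\sigma H_{11}+z(nW+S).
\end{equation}
The first equation is the second relation in~\eqref{HW}, and eliminating $H_{11}$ gives~\eqref{rec}.

The boundary conditions follow from Schwinger parameters. Set $U=\alpha_1\alpha_2+\alpha_1+\alpha_2$ and
$F=\alpha_1\xi(1-\xi)+\alpha_2\eta(1-\eta)+\alpha_1\alpha_2(\xi-\eta)^2/U$. Then
\begin{equation}\label{schw}
H=n(n-1)\int\frac{\alpha_1\alpha_2\,F^{n-2}}{U^{1+n/2}(U-z)^{1/2}},\qquad H_{11}=-\frac{nz\sigma}2\int\frac{\alpha_1\alpha_2\,F^{n-1}}{U^{1+n/2}(U-z)^{3/2}},
\end{equation}
integrated over $\alpha_i>0$ and $0<\xi,\eta<1$. After a Mellin--Barnes split of $U-z$, the coefficient of $\Gamma(-j)(\frac12)_j(-z)^j$ in $H$ is a static two-loop integral in $d+2j$ dimensions, with central propagator $\Gamma(1+2j)/K^{1+2j}$. Its right poles are the infrared divergences of that line, at $j=h,h+1,\dots$, so only the powers used in~\eqref{rec} occur. It also has a pole at $j=-\frac12$ with residue $T_\perp/2$, where it factorises into two transverse bubbles. At large $z$ this pole gives
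\begin{equation}\label{Hlog}
H\supset\tfrac12T_\perp(-z)^{-1/2}\big[\log(-z)+\text{real constant}\big].
\end{equation}

\subsection{Values in Integer Dimensions}\label{app:values}

For $n\to0$, equations~\eqref{basis}--\eqref{HW} give the real parts
\begin{equation}
\begin{gathered}
N=B=-\frac H2=2\pi\frac{\ach\sigma}{\sqrt z},\qquad R=\pi\sigma,\qquad H_{11}=T=0,\\
M/n=\pi\sqrt z,\qquad\Lambda=-4\pi\ach\sigma .
\end{gathered}
\end{equation}

For $n=1,2$ we also use $\int d\alpha_1d\alpha_2\,\alpha_1\alpha_2U^{-k}=\Gamma(4-k)\Gamma(k-2)/[(k-1)(k-2)]$. This evaluates whichever integral in~\eqref{schw} is independent of $F$.

For $n=2$ we have $T=\re M=0$, and the real parts are series $2\pi\sum_jr(2j)(\frac12)_j(-z)^j/j!$. The weight $r(m)$ is $\frac{1-m^2}{(m+3)(m+5)(m+7)}$ for $N$ and $\frac{2(1-m)}{(m+1)(m+3)}$ for $H$. With $g=\sigma-\ach\sigma/\sqrt z$, and in units of $2\pi$,
\begin{equation}
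\begin{aligned}
N&=\frac{2z+5}{4z^2}\sigma-\frac{4z^2+18z+15}{8z^3}g,&R&=-\frac{4z+5}{6z^2}\sigma+\frac{3z+5}{4z^3}\sigma^2g,\\
B&=\frac{5\sigma}{24z^2}-\frac{4z+5}{16z^3}g,&\Lambda&=\frac23-\frac{\sigma g}z,\\
H&=2\sigma-\frac{2\sigma^2g}z,&H_{11}&=\frac{5+z-2z^2}{4z}+\frac{4z^2-15}{8z^2}\sigma g .
\end{aligned}
\end{equation}
Substitution in~\eqref{J} gives~\eqref{J6}.

For $n=1$ the kernel is a rational function times $(\pi/\sin\pi j)^2(\frac12)_j(-z)^j/\Gamma(j+1)$. Put $L=\log\frac{1+\sigma}{1-\sigma}$ and $\lambda=\log(-z/4)$. The rational factors $1$, $1/(j+1)$ and $1/(j+2)$ give respectively
\[
\frac L\sigma,\qquad E_1=\frac{2(\sigma L+\lambda)}z,\qquad E_2=\frac{2\,[z-2\lambda-(2-z)\sigma L]}{3z^2}.
\]
The first integral in~\eqref{schw} converges, so $H=0$. The other finite quantities are
\begin{equation}
\begin{gathered}
N=E_1-2E_2,\qquad R=\sigma^2E_2-\tfrac12\sigma L,\qquad\bar B=-\tfrac12E_2,\\
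H_{11}=\Big(3+\frac4z\Big)L+\Big(1+\frac4z\Big)\sigma\lambda-2\sigma,\qquad
\Lambda=8\,{\rm Li}_2\big(\tfrac{1-\sigma}2\big)+4\log\tfrac{1-\sigma}2\log\tfrac{1+\sigma}2 .
\end{gathered}
\end{equation}
At $n=1+\epsilon$ the two singular integrals are
\[
M=-\frac z6\Big(\frac1\epsilon+\frac\lambda2-\frac76\Big)+O(\epsilon),\qquad T=\frac4\epsilon-4+O(\epsilon).
\]
Their coefficients in $\J$, at fixed $N,R,\bar B,\Lambda,H,H_{11}$, obey
\begin{equation}
c_T=\frac{44}{27}-\frac{790z}{81}-\frac{22z^2}3+O(\epsilon),\qquad
zc_M-24c_T=\epsilon\Big(\frac{440z^2}3+\frac{14692z}{81}-\frac{328}{27}\Big)+O(\epsilon^2).
\end{equation}
The poles cancel, and the real part of the sum is~\eqref{J5}.

\section{Static Tensor Perturbations in $D=7$}\label{app:love}

In the rest frame of body 1, split the Weyl tensor into $\mathcal E_{ij}=C_{0i0j}$, $\mathcal B_{ijk}=C_{0ijk}$ and the traceless part $\mathcal C_{ijkl}$ of its spatial components. Body 2 has radius $R_2$, with $R_i^4=16G_Nm_i/5\pi^2$. Along worldline 1 its field depends on $r^2=\mathbf b^2+z\tau^2$. In units of $(2R_2^4/r^6)^2$, and with $w=z\mathbf b^2/r^2$, a boost gives
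\[
\mathcal E^2=30+72w+45w^2,\qquad\mathcal B^2=90w(1+w),\qquad\mathcal C^2=135w^2 .
\]
Integration over $\tau$ with the weight $r^{-12}$ replaces $w\to\frac{11}{12}z$ and $w^2\to\frac{143}{168}z^2$. The bracket in~\eqref{pole7} is then $\frac{224}{1875}\big(\mathcal E^2+\frac1{10}\mathcal B^2+\frac1{315}\mathcal C^2\big)$. Each worldline absorbs half of the pole, and subtraction replaces $1/(D-7)$ by $-\log\mathbf b$. The coupling $c\int d\tau\,\mathcal C^2$ of body 1 therefore runs as
\begin{equation}\label{run}
\frac{dc}{d\log\mathbf b}=\frac{\pi^2R_1^8}{18432\,G_N}.
\end{equation}

On the other hand, static tensor perturbations of the black hole obey the massless scalar equation~\cite{GH}. The quadrupole that is regular at the horizon is the Legendre function $P_{1/2}(2r^4/R_1^4-1)$. At large $r$ it is proportional to $r^2[1+\dots+R_1^8\log r/(8r^8)]$. In the point-particle theory, the coupling $c$ multiplies the applied field $-\frac13\mathcal C_{ikjl}x^kx^l$ by $1+2304\,G_Nc/(\pi^2r^8)$. Equating the logarithms reproduces~\eqref{run}.

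\end{document}
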